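\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\db}{\bar\partial}
\newcommand{\ro}[2]{|#1\rangle\langle #2|}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp quantum isoperimetric inequalities]{Sharp isoperimetric
inequalities for the fuzzy sphere and for quantum phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
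The isoperimetric inequality is equivalent to the Sobolev inequality for
the $L^1$-norm of the gradient. In its quantum version the gradient is a
commutator, measured in trace norm. We show that on the fuzzy sphere, for
every matrix size, and on the quantum plane, this inequality holds with
exactly the classical constant. On the fuzzy sphere the only extremals
are the non-commutative spherical caps. For any number of degrees of
freedom we obtain a sharp inequality of product type. Our main tools are a
non-commutative Beurling transform, which serves as a calibration, and
vector-valued Schatten classes.
\end{abstract}

\maketitle

\section*{Introduction}

The isoperimetric inequalities for the plane and for the unit sphere can
be written, for real functions $f$, as
\[
2\sqrt{\pi}\,\|f\|_{L^2(\bR^2)}\le\|\nabla f\|_{L^1(\bR^2)},\qquad
\Big\|f-\int f\Big\|_{L^2(S^2)}\le\|\nabla f\|_{L^1(S^2)},
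\]
where the sphere is given total mass $1$. When these spaces are quantized,
functions become operators, derivatives become commutators, and integrals
become traces. Lafleche \cite{Laf} proved the Sobolev inequalities that
result for quantum phase space, and gave explicit estimates for their best
constants. This leaves the problem of finding the best constants, and in
particular of deciding whether they are the classical ones. The purpose of
this paper is to solve this problem for the isoperimetric exponent on the
quantum plane, and also on the matrix algebras that approximate the sphere
\cite{Mad,Rie}.

The sharp quantum inequalities of isoperimetric type that I know of concern
other quantities. Those of \cite{KS,HKV} relate Fisher information to
entropy. Those of De Palma, Trevisan and Giovannetti \cite{DTG} for the
plane, and of Abreu \cite{Abr} for the sphere, are majorization theorems
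for quantum channels, Husimi functions and Toeplitz operators. The
difficulty with the trace norm of a commutator is that there is no co-area
formula for it. On writing a self-adjoint matrix as an integral of its
spectral projections one has only the triangle inequality, which goes in
the wrong direction. So information about projections does not pass to
general matrices.

We avoid level sets altogether. Our model is the proof of the isoperimetric
inequality by a double integral over the boundary, found in the work of
Banchoff and Pohl \cite{BP} and put in the form of a calibration by H\'elein
\cite{Hel}. For test functions on $\bC$ it rests on the identity
\[
\int fg=-\frac1\pi\iint \db f(z)\,\db g(w)\,\frac{\bar z-\bar w}{z-w},
\]
and on the fact that the kernel has modulus one. This kernel has the same
form as the Fourier multiplier of the Beurling transform. We will see that
the fuzzy sphere has an exact Beurling transform, and that its unitarity
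can replace the bound on the kernel.

In Section~\ref{s1} we describe the derivative on the fuzzy sphere and its
Beurling transform. Section~\ref{s2} contains the calibration identity and
the inequality for the sphere, and Section~\ref{s3} the cases of equality.
In Section~\ref{s4} we allow matrix coefficients. This lets us pass in
Section~\ref{s5} to one degree of freedom inside a larger system, and in
Section~\ref{s6} to any number of degrees of freedom. Section~\ref{s7}
treats the Euclidean length of the gradient.

To state the results, let $\|\cdot\|_p$ denote the Schatten norms for the
unnormalized trace. Let $J_1,J_2,J_3$ be the spin operators on $\bC^N$, for
$N\ge2$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For
$A\in M_N(\bC)$ set $\nabla A=\sum[J_i,A]\otimes\sigma_i$. By a \emph{cap}
we mean a spectral projection, for a half-line, of an operator
$\sum x_iJ_i$ with $x\in\bR^3$. For a system with $d$ degrees of freedom
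let $a_1,\dots,a_d$ be the annihilation operators, and let $c_d$ be the
largest constant such that
\[
c_d\,\|A\|_{2d/(2d-1)}\le
\tr\Big(\sum_{i=1}^d|[a_i,A]|^2+|[a_i^*,A]|^2\Big)^{1/2}
\]
whenever the left-hand side is finite.

\medskip
\noindent{\bf Main Theorem} (summary of Theorems \ref{sphere},
\ref{equality}, \ref{modes} and \ref{euclid}).
{\em
\begin{itemize}
\item[a)] Every self-adjoint $A\in M_N(\bC)$ satisfies
\[
\Big(\frac{\tr A^2}{N}-\Big(\frac{\tr A}{N}\Big)^2\Big)^{1/2}
\le\frac{\|\nabla A\|_1}{2N},
\]
with equality exactly when $A$ is a real combination of $1$ and a cap.
\item[b)] Every operator $A$ in the Schatten class of exponent $2d/(2d-1)$
satisfies
\[
\|A\|_{2d/(2d-1)}\le\prod_{i=1}^d
\big(\|[a_i,A]\|_1\,\|[a_i^*,A]\|_1\big)^{1/2d},
\]
and equality is attained for every $d$.
\item[c)] The constant $c_1$ equals $\sqrt2$, which is the classical
constant in these units. For every $d$ we have
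$\sqrt{2d}\le c_d<\sqrt{2ed}$.
\end{itemize}}

\medskip
Part a) is the classical inequality for the sphere with integrals replaced
by normalized traces, and with no correction depending on $N$. I do not
determine $c_d$ exactly for $d\ge2$, and I do not treat gradients in
Schatten classes other than the trace class.

\section{The derivative on the fuzzy sphere}\label{s1}

Our inner products are linear in the second variable, and $\ro fg$ denotes
the operator $h\mapsto\langle g,h\rangle f$. Let $V=\bC^N$ carry the
irreducible representation of $SU(2)$ of spin $j=(N-1)/2$. We use the
orthonormal basis $e_0,\dots,e_{N-1}$ for which
\[
J_3e_k=(j-k)e_k,\qquad (J_1-iJ_2)e_{k-1}=\sqrt{k(N-k)}\,e_k,
\]
and we set $e_{-1}=e_N=0$. Let $\up,\dn$ be the standard basis of $\bC^2$.
Set $\cD=\sum J_i\otimes\sigma_i$, so that $\nabla A=[\cD,A\otimes1]$. This
is the derivative given by the Dirac operator of Grosse and Pre\v{s}najder
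\cite{GP}.

For $1\le k\le N-1$ the span of $e_k\otimes\up$ and $e_{k-1}\otimes\dn$ is
carried into itself by $\cD$, which acts there by the matrix
\[
\begin{pmatrix} j-k&\sqrt{k(N-k)}\\ \sqrt{k(N-k)}&k-j-1\end{pmatrix}.
\]
It follows that the vectors
\begin{align*}
f_k&=N^{-1/2}\big(\sqrt{N-k}\;e_k\otimes\up+\sqrt k\;e_{k-1}\otimes\dn\big),
&&0\le k\le N,\\
g_k&=N^{-1/2}\big(\sqrt k\;e_k\otimes\up-\sqrt{N-k}\;e_{k-1}\otimes\dn\big),
&&1\le k\le N-1,
\end{align*}
form orthonormal bases for the eigenspaces $V_+$ and $V_-$ of $\cD$, whose
eigenvalues are $j$ and $-j-1$. Let $\Pi_\pm$ be the projections onto these
eigenspaces. They commute with the action of $SU(2)$.

\begin{notation}
For $A\in\cL(V)$ we define $\partial A\in\Hom(V_-,V_+)$ and
$\db A\in\Hom(V_+,V_-)$ by
\[
\partial A=N\,\Pi_+(A\otimes1)\Pi_-,\qquad
\db A=N\,\Pi_-(A\otimes1)\Pi_+ .
\]
\end{notation}

The two eigenvalues of $\cD$ differ by $N$, so $\nabla A=\partial A-\db A$.
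Also $\db A=(\partial(A^*))^*$. Thus
\begin{equation}\label{split}
\|\nabla A\|_1=\|\partial A\|_1+\|\partial(A^*)\|_1 .
\end{equation}
Write $A_{kl}=\langle e_k,Ae_l\rangle$. From the formulas for $f_k$ and
$g_k$ we obtain
\begin{align}
\langle f_k,(\partial A)g_l\rangle
&=\sqrt{(N-k)l}\;A_{kl}-\sqrt{k(N-l)}\;A_{k-1,l-1},\label{del}\\
\langle g_k,(\db A)f_l\rangle
&=\sqrt{k(N-l)}\;A_{kl}-\sqrt{(N-k)l}\;A_{k-1,l-1}.\label{delbar}
\end{align}
For $1\le r\le N-1$ let $P_r$ be the projection onto the span of
$e_0,\dots,e_{r-1}$. Apart from $0$ and $1$, the caps are the conjugates of
the $P_r$'s by elements of $SU(2)$. By \eqref{del},
\begin{equation}\label{cap}
\partial P_r=-\sqrt{r(N-r)}\;\ro{f_r}{g_r}.
\end{equation}

\begin{proposition}\label{beurling}
The kernels of $\partial$ and $\db$ are both $\bC1$. There is a unique
linear map $U:\Hom(V_-,V_+)\to\Hom(V_+,V_-)$ such that
$U(\partial A)=\db A$ for all $A$. It is $SU(2)$-equivariant, and it is
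unitary for the Hilbert--Schmidt norms.
\end{proposition}

\begin{proof}
Write $A$ for $A\otimes1$. Then
\begin{align*}
N^{-2}\|\partial A\|_2^2&=\tr(AA^*\Pi_+)-\tr(A^*\Pi_+A\Pi_+),\\
N^{-2}\|\db A\|_2^2&=\tr(A^*A\Pi_+)-\tr(A^*\Pi_+A\Pi_+).
\end{align*}
The partial trace of $\Pi_+$ over $\bC^2$ commutes with $SU(2)$, and so is a
scalar. Hence $\|\partial A\|_2=\|\db A\|_2$. If either vanishes then
$\nabla A=0$, so that $A$ commutes with each $J_i$ and is a scalar. Both
spaces of homomorphisms have dimension $(N+1)(N-1)=N^2-1$. Thus $\partial$
and $\db$ are surjective, and the statements about $U$ follow.
\end{proof}

We call $U$ the \emph{Beurling transform}.

\section{A non-commutative calibration}\label{s2}

\begin{definition}
For $S,T\in\Hom(V_-,V_+)$ we let $\beta(S,T)$ be the trace of the linear
operator $Z\mapsto S\,U(Z)\,T$ on the vector space $\Hom(V_-,V_+)$.
\end{definition}

The form $\beta$ is bilinear and $SU(2)$-invariant. If $S=\ro fg$ and
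$T=\ro{f'}{g'}$, then the operator in question is
$Z\mapsto\langle g,U(Z)f'\rangle\,\ro f{g'}$. Thus
\begin{equation}\label{rankone}
\beta(\ro fg,\ro{f'}{g'})=\langle g,\,U(\ro f{g'})\,f'\rangle .
\end{equation}
Notice that $U$ is here applied to an operator made of one vector from $S$
and one from $T$. For unit vectors the right-hand side has modulus at most
$1$, because $U$ is unitary. On using singular value decompositions of $S$
and $T$ we find that
\begin{equation}\label{bound}
|\beta(S,T)|\le\|S\|_1\|T\|_1 .
\end{equation}

\begin{proposition}\label{calibration}
For all $A,B\in\cL(V)$ we have
\[
\beta(\partial A,\partial B)=N\tr(AB)-(\tr A)(\tr B).
\]
\end{proposition}

\begin{proof}
Both sides are invariant bilinear forms on $\cL(V)$. As a representation of
$SU(2)$ this space contains each of the spins $0,1,\dots,N-1$ once. An
invariant bilinear form therefore makes distinct summands orthogonal, and
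on each summand it is determined by its value on the vector of weight $0$.
The vectors of weight $0$ are diagonal matrices. These are spanned by $1$
and the $P_r$'s, and both sides vanish if $A$ or $B$ is $1$. So it suffices
to take $A=P_r$ and $B=P_s$.

Choose $E$ with $\partial E=\ro{f_r}{g_s}$. By \eqref{cap}, \eqref{rankone}
and \eqref{delbar},
\begin{multline}\label{value}
\beta(\partial P_r,\partial P_s)=\sqrt{r(N-r)s(N-s)}\\
\times\Big(\sqrt{r(N-s)}\,E_{rs}-\sqrt{(N-r)s}\,E_{r-1,s-1}\Big).
\end{multline}
By \eqref{del}, for $0\le k\le N$ and $1\le l\le N-1$ we have
\begin{equation}\label{recursion}
\sqrt{(N-k)l}\;E_{kl}-\sqrt{k(N-l)}\;E_{k-1,l-1}=\delta_{kr}\delta_{ls}.
\end{equation}
We use these equations along the diagonal $k-l=r-s$.

Suppose that $r\le s$. If $r<s$, the equation with $k=0$ gives
$E_{0,s-r}=0$. If $r=s$ we can arrange the same by adding a scalar to $E$.
The equations with $0<k<r$ then give $E_{r-1,s-1}=0$, and the one with
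$k=r$ gives $E_{rs}=((N-r)s)^{-1/2}$. So \eqref{value} equals $r(N-s)$.

Suppose that $r>s$. The equations with $k=N,N-1,\dots,r+1$, taken in this
order, give $E_{rs}=0$. The one with $k=r$ then gives
$E_{r-1,s-1}=-(r(N-s))^{-1/2}$. So \eqref{value} equals $s(N-r)$.

In both cases the value is $N\min(r,s)-rs$, as desired.
\end{proof}

We remark that in the language of angular momentum theory
Proposition~\ref{calibration} is a sum rule for $6j$-symbols. Sum rules of
this general kind are known (see \cite{DJ}). What matters for us is that
the identity can be combined with \eqref{bound}.

\begin{theorem}\label{sphere}
For every $A\in\cL(V)$ we have
\[
N\|A\|_2^2-|\tr A|^2\le\|\partial A\|_1\|\partial(A^*)\|_1
\le\tfrac14\|\nabla A\|_1^2 .
\]
\end{theorem}

\begin{proof}
Take $B=A^*$ in Proposition~\ref{calibration}, and use \eqref{bound} and
\eqref{split}.
\end{proof}

\section{The cases of equality}\label{s3}

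By \eqref{cap}, each cap gives equality in Theorem~\ref{sphere}. We show
now that among self-adjoint matrices there are essentially no other
extremals.

\begin{lemma}\label{rank}
Let $A$ be self-adjoint, and suppose that $\partial A$ has rank one. Then
$A$ is a real combination of $1$ and a cap.
\end{lemma}

\begin{proof}
Let $\partial A=\ro uv$. Write $u=u_1\otimes\up+u_2\otimes\dn$, and
similarly for $v$. The partial trace of $\partial A$ over $\bC^2$ is
\[
T=\ro{u_1}{v_1}+\ro{u_2}{v_2}.
\]
The partial trace of $\nabla A=\partial A-(\partial A)^*$ is $0$, since the
Pauli matrices have trace $0$. Thus $T=T^*$. Furthermore
$\tr T=\langle v,u\rangle=0$, while
$\tr(AT)=N^{-1}\|\partial A\|_2^2\ne0$. So $T$ has rank exactly $2$, and its
range $W$ is spanned both by $u_1,u_2$ and by $v_1,v_2$. In particular the
range of $\nabla A$ lies in $W\otimes\bC^2$.

For $x\in\bR^3$ set $J_x=\sum x_iJ_i$ and $C_x=[J_x,A]$. Each $C_x$ is
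skew-adjoint, has trace $0$, and has its range in $W$. So $x\mapsto C_x$ is
a linear map from $\bR^3$ to $\mathfrak{su}(W)$. We claim that it is not
injective. This is clear if $N=2$, for then $A$ is a real combination of
$1$ and some $J_x$. Let $N>2$, and suppose that the map is injective, hence
bijective. Let $Q$ be the projection onto $W$, and set $B_x=(1-Q)J_xQ$. The
Jacobi identity gives $[J_x,C_y]-[J_y,C_x]=iC_{x\times y}$. On multiplying
on the left by $1-Q$ we obtain
\[
B_xC_y=B_yC_x\qquad(x,y\in\bR^3).
\]
Choose a basis $x_1,x_2,x_3$ of $\bR^3$ such that $C_{x_k}=i\tau_k$, where
the $\tau_k$'s are Pauli matrices on $W$. Write $B_k$ for $B_{x_k}$. Then
$B_2=B_1\tau_2\tau_1$ and $B_3=B_1\tau_3\tau_1$, so that the relation
$B_2\tau_3=B_3\tau_2$ becomes
\[
B_1\tau_2\tau_1\tau_3=B_1\tau_3\tau_1\tau_2 .
\]
This says that $-iB_1=iB_1$. So every $B_x$ is $0$, and $W$ is invariant
under $SU(2)$. This contradicts the irreducibility of $V$, and proves the
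claim.

Thus $A$ commutes with some $J_x$ with $x\ne0$. After a rotation we can
assume that $A$ is diagonal. Then by \eqref{del}
\[
\partial A=\sum_{k=1}^{N-1}\sqrt{k(N-k)}\,(A_{kk}-A_{k-1,k-1})\,\ro{f_k}{g_k}.
\]
This has rank one only if the sequence $(A_{kk})$ changes value exactly
once.
\end{proof}

\begin{theorem}\label{equality}
A self-adjoint $A$ satisfies $N\tr A^2-(\tr A)^2=\frac14\|\nabla A\|_1^2$ if
and only if it is a real combination of $1$ and a cap.
\end{theorem}

\begin{proof}
Suppose that equality holds and that $A$ is not a scalar. Let
$\partial A=\sum_pt_p\ro{u_p}{v_p}$ be a singular value decomposition, with
each $t_p>0$. Let $E_p$ be the matrix of trace $0$ such that
$\partial E_p=\ro{u_p}{v_p}$. By Proposition~\ref{calibration} our
hypothesis says that
\[
\sum_{p,q}t_pt_q\,\beta(\partial E_p,\partial E_q)=\Big(\sum_pt_p\Big)^2.
\]
In view of \eqref{bound}, it follows that
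$\beta(\partial E_p,\partial E_q)=1$ for all $p$ and $q$.

For $p=q$ this says, by \eqref{rankone}, that the unit vectors
$U(\ro{u_p}{v_p})$ and $\ro{v_p}{u_p}$ of $\Hom(V_+,V_-)$ have inner
product $1$. So they are equal, that is,
$\db E_p=(\partial E_p)^*=\db(E_p^*)$. Since $E_p$ has trace $0$, it follows
that $E_p=E_p^*$. Proposition~\ref{calibration} now gives
$N\tr(E_pE_q)=1$ for all $p$ and $q$, and therefore $\|E_p-E_q\|_2=0$. So
the decomposition has only one term, and Lemma~\ref{rank} applies. The
converse follows from \eqref{cap}.
\end{proof}

\section{Matrix coefficients}\label{s4}

Let $K$ be a finite-dimensional Hilbert space. We let $\partial$ act on the
first factor of $\cL(V)\otimes\cL(K)$, and we regard operators on $K$ as
acting on $V\otimes K$ and on $V_\pm\otimes K$. By a \emph{density} on $K$
we mean an invertible positive operator of trace $1$. Partial traces are
indicated by subscripts.

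\begin{proposition}\label{coeff}
Let $A\in\cL(V\otimes K)$ and let $0<\varepsilon<1$. There are densities
$\rho_1,\rho_2$ on $K$ such that $B=\rho_1^{-1/4}A\rho_2^{-1/4}$ satisfies
\[
N\|B\|_2^2-\|\tr_VB\|_2^2\le
(1-\varepsilon)^{-2}\,\|\partial A\|_1\|\partial(A^*)\|_1 .
\]
\end{proposition}

\begin{proof}
Set $t=\|\partial A\|_1$ and $t'=\|\partial(A^*)\|_1$. If either is $0$ then
$A\in1\otimes\cL(K)$, and the left-hand side is $0$. So we assume that
$t,t'>0$.

Extend $\beta$ by $\beta(S\otimes X,T\otimes Y)=\beta(S,T)\tr(XY)$. By
Proposition~\ref{calibration}, for every $B$ we have
\[
N\|B\|_2^2-\|\tr_VB\|_2^2=\beta(\partial B,\partial(B^*)).
\]
For $\xi\in V_\pm\otimes K$ let $\xi^\flat=\tr_{V_\pm}\ro\xi\xi$, a positive
operator on $K$. On expanding in an orthonormal basis of $K$ we find from
\eqref{rankone} that
\[
\beta(\ro fg,\ro{f'}{g'})=
\tr\big(U(\tr_K\ro f{g'})\,\tr_K\ro{f'}g\big)
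\]
for $f,f'\in V_+\otimes K$ and $g,g'\in V_-\otimes K$. We find also that
$\|\tr_K\ro f{g'}\|_2^2=\tr(f^\flat g'^\flat)$. Since $U$ is unitary, it
follows that
\begin{equation}\label{flat}
|\beta(\ro fg,\ro{f'}{g'})|\le
\tr(f^\flat g'^\flat)^{1/2}\,\tr(f'^\flat g^\flat)^{1/2}.
\end{equation}

Take singular value decompositions $\partial A=\sum\ro{u_p}{v_p}$ and
$\partial(A^*)=\sum\ro{u_q'}{v_q'}$, scaled so that $\|u_p\|=\|v_p\|$ and
$\|u_q'\|=\|v_q'\|$. The four positive operators
\[
X=\frac1t\sum u_p^\flat,\quad Y=\frac1t\sum v_p^\flat,\quad
X'=\frac1{t'}\sum u_q'^\flat,\quad Y'=\frac1{t'}\sum v_q'^\flat
\]
each have trace $1$. With $m=\dim K$, set
\[
\rho_1=(1-\varepsilon)\frac{X+Y'}2+\frac\varepsilon m1,\qquad
\rho_2=(1-\varepsilon)\frac{X'+Y}2+\frac\varepsilon m1 .
\]
We have
\[
\partial B=\sum_p\ro{\rho_1^{-1/4}u_p}{\rho_2^{-1/4}v_p},\qquad
\partial(B^*)=\sum_q\ro{\rho_2^{-1/4}u_q'}{\rho_1^{-1/4}v_q'}.
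\]
Apply \eqref{flat} to each pair $(p,q)$, and then the Cauchy--Schwarz
inequality to the sum. This gives
\[
|\beta(\partial B,\partial(B^*))|\le tt'\,
\tr(\rho_1^{-1/2}X\rho_1^{-1/2}Y')^{1/2}\,
\tr(\rho_2^{-1/2}X'\rho_2^{-1/2}Y)^{1/2}.
\]
Let $x=\rho_1^{-1/4}X\rho_1^{-1/4}$ and $y=\rho_1^{-1/4}Y'\rho_1^{-1/4}$.
Then $0\le(x+y)/2\le(1-\varepsilon)^{-1}\rho_1^{1/2}$, so that
\[
\tr(xy)\le\tr\big(((x+y)/2)^2\big)\le(1-\varepsilon)^{-2}.
\]
The trace involving $\rho_2$ is estimated in the same way.
\end{proof}

\section{From the sphere to the plane}\label{s5}

Let $e_0,e_1,\dots$ be the standard basis of $\ell^2$, and define $a$ by
$ae_k=\sqrt k\,e_{k-1}$. We identify $\bC^R$ with the span of
$e_0,\dots,e_{R-1}$, both in $\ell^2$ and, for $N>R$, in $V$. Operators on
$\bC^R\otimes K$ are extended by $0$.

\begin{proposition}\label{plane}
For every $A\in\cL(\bC^R\otimes K)$ we have
\[
\inf_{\rho_1,\rho_2}\|\rho_1^{-1/4}A\rho_2^{-1/4}\|_2^2
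\le\|[a,A]\|_1\,\|[a^*,A]\|_1,
\]
where the infimum is over densities on $K$.
\end{proposition}

\begin{proof}
For $B\in\cL(\bC^R\otimes K)$ we have $\|\tr_VB\|_2^2\le R\|B\|_2^2$. So by
Proposition~\ref{coeff}, for every $N>R$ the infimum is at most
\[
(N-R)^{-1}\|\partial A\|_1\|\partial(A^*)\|_1 .
\]
By \eqref{del}, the $\cL(K)$-valued entries of $\partial A$ vanish unless
$0\le k\le R$ and $1\le l\le R$. As $N\to\infty$ the $(k,l)$ entry of
$N^{-1/2}\partial A$ converges to
\[
\sqrt l\,A_{kl}-\sqrt k\,A_{k-1,l-1},
\]
which is the $(k,l-1)$ entry of $[A,a^*]$. Since these matrices have a fixed
size, $N^{-1/2}\|\partial A\|_1$ converges to $\|[a^*,A]\|_1$. In the same
way $N^{-1/2}\|\partial(A^*)\|_1$ converges to
$\|[a^*,A^*]\|_1=\|[a,A]\|_1$.
\end{proof}

For $K=\bC$ this is already the sharp inequality for the quantum plane,
for finite matrices.

\section{Several degrees of freedom}\label{s6}

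Let $a_i$ be the operator $a$ acting on the $i$-th factor of
$(\ell^2)^{\otimes d}$. For a bounded operator $A$ we understand $[a_i,A]$
and $[a_i^*,A]$ as matrices in the standard basis. We give them trace norm
$+\infty$ unless they are matrices of trace-class operators.

For functions, one would now combine the inequalities in the separate
variables by a mixed-norm inequality, in the manner of Gagliardo and of
Blei \cite{Ble}. The corresponding step for positive operators is closely
related to the chain rules of Dupuis \cite{Dup}. We carry it out with
Pisier's vector-valued Schatten classes. For a finite-dimensional Hilbert
space $H$, an operator space $E$, and $1\le p\le\infty$, these are operator
space structures $S_p(H;E)$ on $\cL(H)\otimes E$. For $E=\bC$ one obtains
the usual Schatten class $S_p(H)$. We need the following facts, from
chapter~1 of \cite{Pis} (see also \cite{DJKR}).
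\begin{itemize}
\item[1)] A complete contraction $E\to F$ induces a complete contraction
$S_p(H;E)\to S_p(H;F)$.
\item[2)] $S_p(H;S_p(K;E))=S_p(H\otimes K;E)$, completely isometrically.
\item[3)] If $p\le q$, the flip $S_p(H;S_q(K))\to S_q(K;S_p(H))$ is a
complete contraction.
\item[4)] For complex interpolation we have, completely isometrically,
\[
(S_{p_0}(H;E_0),S_{p_1}(H;E_1))_\theta=S_p(H;(E_0,E_1)_\theta),
\]
where $1/p=(1-\theta)/p_0+\theta/p_1$.
\item[5)] For $X,Y\in\cL(K)$ and $B\in\cL(K\otimes H)$, the norm of $XBY$ in
$S_1(K;S_2(H))$ is at most $\|X\|_4\|B\|_2\|Y\|_4$.
\end{itemize}

\begin{theorem}\label{modes}
Let $p=2d/(2d-1)$, and let $A$ be an operator on $(\ell^2)^{\otimes d}$ with
$\|A\|_p<\infty$. Then
\[
\|A\|_p\le\prod_{i=1}^d\big(\|[a_i,A]\|_1\,\|[a_i^*,A]\|_1\big)^{1/2d}.
\]
Equality holds for $A=P_{r_1}\otimes\dots\otimes P_{r_d}$, for any positive
integers $r_i$.
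\end{theorem}

\begin{proof}
Suppose first that $A$ acts on $H_1\otimes\dots\otimes H_d$, where each
$H_i$ is $\bC^R$. Set $t_i=(\|[a_i,A]\|_1\|[a_i^*,A]\|_1)^{1/2}$. Every
density satisfies $\|\rho^{1/4}\|_4=1$. So Proposition~\ref{plane} and
fact~5 show that
\begin{equation}\label{each}
\|A\|_{S_1(\bigotimes_{l\ne i}H_l;\,S_2(H_i))}\le t_i
\qquad\text{for each }i.
\end{equation}
Let $G_k=H_1\otimes\dots\otimes H_k$ and
$K_k=H_{k+1}\otimes\dots\otimes H_d$, and let $p_k=2k/(2k-1)$. We show by
induction that
\begin{equation}\label{ind}
\|A\|_{S_1(K_k;\,S_{p_k}(G_k))}\le(t_1\cdots t_k)^{1/k}.
\end{equation}
For $k=1$ this is \eqref{each}. Assume it for some $k<d$, and write
$H=H_{k+1}$ and $K=K_{k+1}$. By fact~2,
\[
\|A\|_{S_1(K;\,S_1(H;\,S_{p_k}(G_k)))}\le(t_1\cdots t_k)^{1/k}.
\]
By facts 1, 2 and 3, and \eqref{each},
\[
\|A\|_{S_1(K;\,S_2(H;\,S_1(G_k)))}\le
\|A\|_{S_1(K;\,S_1(G_k;\,S_2(H)))}\le t_{k+1}.
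\]
We interpolate between these two norms with $\theta=1/(k+1)$. Since
\[
(1-\theta)+\frac\theta2=\frac{1-\theta}{p_k}+\theta=\frac1{p_{k+1}},
\]
facts 4 and 2 identify the resulting space with
$S_1(K;S_{p_{k+1}}(G_{k+1}))$. The general inequality
$\|A\|_\theta\le\|A\|_0^{1-\theta}\|A\|_1^\theta$ for interpolation norms
then gives \eqref{ind} for $k+1$. For $k=d$ we obtain the theorem for finite
matrices.

Now let $A$ be general, with its commutators of trace class. Let
$\cN=\sum a_i^*a_i$. Let $\chi$ be the function that is $1$ on $[0,1]$, is
$0$ on $[2,\infty)$, and is linear in between. For positive integers $R$ set
$\chi_R=\chi(\cN/R)$ and $A_R=\chi_RA\chi_R$. Each $A_R$ is a finite matrix,
and $\|A_R-A\|_p\to0$. For $b=a_i$ or $b=a_i^*$ we have
\[
[b,A_R]=\chi_R[b,A]\chi_R+[b,\chi_R]A\chi_R+\chi_RA[b,\chi_R].
\]
The operator $[b,\chi_R]$ has norm at most $(2/R)^{1/2}$ and rank $O(R^d)$.
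So $\|[b,\chi_R]\|_{2d}$ is bounded by a constant $C$ independent of $R$.
This operator is unchanged by multiplication on either side by the spectral
projection $\Theta_R$ of $\cN$ for $[R,\infty)$. Since $1/p+1/(2d)=1$,
H\"older's inequality gives
\[
\|[b,A_R]\|_1\le\|[b,A]\|_1+C(\|\Theta_RA\|_p+\|A\Theta_R\|_p).
\]
The last term converges to $0$. The inequality for $A$ now follows from that
for the $A_R$'s.

Finally, $[a,P_r]=-\sqrt r\,\ro{e_{r-1}}{e_r}$. So for
$A=P_{r_1}\otimes\dots\otimes P_{r_d}$ and $r=r_1\cdots r_d$ we have
$t_i=r/\sqrt{r_i}$, and both sides of the inequality equal $r^{1/p}$.
\end{proof}

In particular, any projection $P$ of rank $r$ satisfies
\[
\frac1d\sum_{i=1}^d\|[a_i,P]\|_1\ge r^{1-1/2d},
\]
and this bound is attained whenever $r$ is a $d$-th power.

\section{The Euclidean gradient}\label{s7}

Let $q_i=(a_i+a_i^*)/\sqrt2$ and $p_i=(a_i-a_i^*)/(\sqrt{-1}\sqrt2)$ be the
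position and momentum operators. With $|T|^2=T^*T$, the Euclidean length of
the gradient of $A$ is
\[
|\nabla A|=\Big(\sum_i|[q_i,A]|^2+|[p_i,A]|^2\Big)^{1/2}
=\Big(\sum_i|[a_i,A]|^2+|[a_i^*,A]|^2\Big)^{1/2}.
\]
Thus $c_d$ is the best constant in $c_d\|A\|_p\le\tr|\nabla A|$, where
$p=2d/(2d-1)$.

Under quantization the trace corresponds to $(2\pi)^{-d}$ times Lebesgue
measure. The classical inequality on $\bR^{2d}$ has the sharp constant
$2d(\pi^d/d!)^{1/2d}$, and in our units this becomes
\[
c_d^{\,\mathrm{cl}}=\sqrt{2d}\,(d^d/d!)^{1/2d}.
\]

\begin{theorem}\label{euclid}
For every $d$ we have $\sqrt{2d}\le c_d\le c_d^{\,\mathrm{cl}}<\sqrt{2ed}$.
In particular, $c_1=c_1^{\,\mathrm{cl}}=\sqrt2$.
\end{theorem}

\begin{proof}
Since the square root is operator concave,
\[
\tr|\nabla A|\ge(2d)^{-1/2}\sum_{i=1}^d
\big(\|[a_i,A]\|_1+\|[a_i^*,A]\|_1\big).
\]
By the arithmetic--geometric mean inequality and Theorem~\ref{modes}, the
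sum is at least $2d\|A\|_p$. This gives the lower bound.

For the upper bound let $M=\lfloor\sqrt R\rfloor$. Let $\varphi_k$ be $1$
for $k\le R$, be $0$ for $k\ge R+M$, and be linear in between. Set
$A=\varphi(\cN)$. On the eigenspace where $\cN=k$, which has dimension
$\binom{k+d-1}{d-1}$, the operator $|\nabla A|^2$ is the scalar
\[
k(\varphi_k-\varphi_{k-1})^2+(k+d)(\varphi_{k+1}-\varphi_k)^2 .
\]
This equals $(2k+d)/M^2$ for $R<k<R+M$. It is no larger than that expression
for $k=R$ and $k=R+M$, and it is $0$ otherwise. Thus as $R\to\infty$,
\[
\tr|\nabla A|\sim\sqrt{2R}\,\frac{R^{d-1}}{(d-1)!},\qquad
\|A\|_p\sim\Big(\frac{R^d}{d!}\Big)^{1-1/2d}.
\]
The ratio converges to $\sqrt2\,d\,(d!)^{-1/2d}=c_d^{\,\mathrm{cl}}$.
Finally, $d^d/d!<e^d$.
\end{proof}

It would be interesting to know whether $c_d=c_d^{\,\mathrm{cl}}$ for all
$d$. For functions, the inequality of Theorem~\ref{modes} is the one whose
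extremal sets are products of discs rather than balls. So the loss for
$d\ge2$ occurs already in the commutative case, and removing it will
require a further idea.

\end{document}
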